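\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dc}{\widehat{d}}
\newcommand{\e}{\varepsilon}
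\renewcommand{\phi}{\varphi}

\title{Coherent interleavings on categories with a flow:\\ a sharp stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Silva, Munch and Stefanou attached an interleaving distance to every category with a flow, and proved that colax equivariant functors are $1$-Lipschitz.
We extend their theorem to topological categories, where interleavings are required to be homotopy coherent, and we then remove the coherence from its hypothesis.
A functor that is defined and equivariant only on homotopy categories is $3$-Lipschitz for the coherent distances, and the constant $3$ is optimal.
It follows that, for persistent spaces with any number of parameters, the homotopy interleaving distance is at most three times the interleaving distance in the homotopy category.
The factor $3$ is needed even with one parameter.
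In particular, the constant $2$ in the rectification theorem of Lanari and Scoccola has to be replaced by~$3$.
\end{abstract}

\tableofcontents

%---------------------------------------------------------------
\section{Introduction}

A topological summary of a data set can be trusted only if small errors in the data produce small errors in the summary.
In Topological Data Analysis, guarantees of this kind are usually phrased with the interleaving distance of Chazal et al.~\cite{Chazal}.
Two functors $X,Y$ on the poset $(\R,\leq)$ are $\e$-interleaved if there are natural maps
\[
\phi: X(p)\to Y(p+\e), \qquad \psi: Y(p)\to X(p+\e)
\]
whose two composites are the structure maps of $X$ and $Y$.
The distance is the infimum of such $\e$.

Bubenik et al.~\cite{BdSS} carried this definition over to functors on a poset, and de Silva, Munch and Stefanou~\cite{dSMS} to any category with a \textbf{flow}, that is, a lax action of $[0,\infty)$.
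The main theorem of \cite{dSMS} has two parts: a flow induces an extended pseudometric, and colax equivariant functors are $1$-Lipschitz.
Scoccola~\cite{Scoccola} extended it to locally persistent categories, and McFaddin and Needham~\cite{MN} to weighted $2$-categories.
In each of these frameworks, the compatibility conditions on a stable functor are equations.

Constructions in homotopy theory often satisfy such equations only up to homotopy, and there are two ways to allow for this.
One can apply \cite{dSMS} to the homotopy category of persistent spaces, which gives a distance $d_{IHC}$.
Or one can ask for an exact interleaving between weakly equivalent models, which gives the homotopy interleaving distance $d_{HI}$ of Blumberg and Lesnick~\cite{BL}.
A bound on $d_{IHC}$ requires two maps and two homotopies.
A bound on $d_{HI}$ is a stronger conclusion, and amounts to an infinite system of compatible higher homotopies.

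The closest earlier work on the gap between the two is by Lanari and Scoccola~\cite{LS}.
It concerns a third distance $d_{HC}\leq d_{IHC}$, defined by interleavings of diagrams with values in $\Ho(\Top)$.
For one parameter, they state that $d_{HI}\leq 2\,d_{HC}$ and show that the constant cannot be less than $3/2$.
They also show that their rectification has no analogue for several parameters.
In that setting, Oudot and Waas~\cite{OW} recently proved stability theorems for $d_{IHC}$ and asked whether they hold for homotopy interleavings.

In this paper we determine the price of coherence for an arbitrary flow.
We define a \textbf{coherent interleaving distance} $\dc_\CC$ on every topological category $\CC$ with a flow.
It is the distance of \cite{dSMS} when the morphism spaces are discrete, and it is $d_{HI}$ for cofibrant persistent spaces.
Both parts of the theorem of \cite{dSMS} hold for $\dc$.
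Our main result, Theorem~\ref{thm:main}, adds that
\[
\dc_\DD(\HH a,\HH b)\ \leq\ 3\,\dc_\CC(a,b)
\]
for every colax equivariant functor $\HH$ between the \emph{homotopy categories} of $\CC$ and $\DD$, and that no smaller constant works.
As a special case,
\[
d_{IHC}\ \leq\ d_{HI}\ \leq\ 3\,d_{IHC}\qquad\text{on } \Top^{\R^n},
\]
and $3$ is optimal for every $n\geq1$.

For $n=1$, the optimality contradicts \cite[Theorem~A]{LS} as stated, which asserts a rectification with any factor $c>2$.
The counterexample in Section~\ref{ssec:dg} uses only $2\times2$ matrices and can be checked independently of Section~\ref{sec:coherent}.
The method of \cite{LS} does give the factor $3$, as we explain in Corollary~\ref{cor:HC}.

\paragraph{Outline}
Section~\ref{sec:coherent} introduces coherent interleavings and constructs them from interleavings in the homotopy category.
Section~\ref{sec:examples} identifies them with homotopy interleavings for persistent spaces, and gives the examples which require the factor $3$.
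Section~\ref{sec:stability} contains the stability theorem and its consequences.
Section~\ref{sec:conclusion} summarizes the results and their limits.

%---------------------------------------------------------------
\section{Coherent interleavings on categories with a flow}
\label{sec:coherent}

This section sets up the coherent distance and proves that it is at most three times the interleaving distance of the homotopy category.
Spaces are compactly generated and weakly Hausdorff, and $I=[0,1]$.

\subsection{A review on flows}
\label{ssec:review}

Following \cite{dSMS}, a \textbf{flow} on a category $\CC$ is a lax monoidal functor $\TT:([0,\infty),\leq,+)\to\mathbf{End}(\CC)$.
We write $u:1_\CC\Rightarrow\TT_0$ and $\mu_{r,s}:\TT_r\TT_s\Rightarrow\TT_{r+s}$ for its structure transformations.
As in \cite{Scoccola}, it is convenient to put
\[
\CC_r(a,b)=\CC(a,\TT_r b),\qquad
\beta\bullet\alpha=\mu_{r,s}\circ\TT_r\beta\circ\alpha\in\CC_{r+s}(a,c)
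\]
for $\alpha\in\CC_r(a,b)$ and $\beta\in\CC_s(b,c)$.
The axioms of a flow imply that $\bullet$ is associative, has units $u_a\in\CC_0(a,a)$, and commutes with the \textbf{shift maps} $\CC_r(a,b)\to\CC_s(a,b)$, $r\leq s$.
We omit shift maps from formulas.

A \textbf{weak $\e$-interleaving} of $a$ and $b$ is a pair $\phi\in\CC_\e(a,b)$, $\psi\in\CC_\e(b,a)$ with $\psi\bullet\phi=u_a$ in $\CC_{2\e}(a,a)$ and $\phi\bullet\psi=u_b$ in $\CC_{2\e}(b,b)$.
The infimum of such $\e$ is denoted $d_\CC(a,b)$.

A \textbf{colax equivariant functor} $\HH:(\CC,\TT)\to(\DD,\SS)$ comes with natural transformations $\eta_r:\HH\TT_r\Rightarrow\SS_r\HH$ that respect the units, the multiplications, and the transformations indexed by $r\leq s$.
These three conditions imply that the maps
\begin{equation}
\label{eq:H}
\CC_r(a,b)\to\DD_r(\HH a,\HH b),\qquad \alpha\mapsto\eta_r\circ\HH\alpha
\end{equation}
preserve units, the product $\bullet$, and shifts.

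A \textbf{topological category with a flow} is a category enriched in spaces, with a flow whose functors $\TT_r$ are continuous.
Its \textbf{homotopy category} $\h\CC$ has morphism sets $\pi_0\CC(a,b)$ and inherits a flow.
An ordinary category is given the discrete topology, so that $\h\CC=\CC$.

\subsection{Coherent interleavings}

Fix a topological category $\CC$ with a flow.
The next definition is a weighted form of the Boardman--Vogt resolution \cite{BV} of an isomorphism; compare Markl's strong homotopy equivalences of chain complexes \cite{Markl}.
Superscripts and the indices of objects are read modulo $2$.

\begin{definition}
\label{def:coherent}
A \textbf{coherent $\e$-interleaving} of $a_0$ and $a_1$ is a family of continuous maps
\[
\gamma_n^i: I^{n-1}\to\CC_{n\e}(a_i,a_{i+n}),\qquad n\geq1,\quad i\in\Z/2,
\]
such that, with $\gamma^i_0=u_{a_i}$,
\begin{align}
\gamma_n^i(t)&=\gamma_{n-k}^{i+k}(t_{k+1},\dots,t_{n-1})\bullet\gamma_k^i(t_1,\dots,t_{k-1})
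&&\text{if }t_k=1,\tag{C1}\\
\gamma_n^i(t)&=\gamma_{n-2}^i(t_1,\dots,t_{k-2},\max(t_{k-1},t_{k+1}),t_{k+2},\dots,t_{n-1})
&&\text{if }t_k=0.\tag{C2}
\end{align}
In \textup{(C2)} the maximum is omitted when $k=1$ or $k=n-1$.
The \textbf{coherent interleaving distance} $\dc_\CC(a_0,a_1)\in[0,\infty]$ is the infimum of those $\e$ for which such a family exists.
\end{definition}

Thus $\gamma_1^0=\phi$ and $\gamma_1^1=\psi$ are morphisms, and the $\gamma_2^i$ are paths from the units to their composites.
The square $\gamma_3^0$ compares the two ways of deforming $\phi\bullet\psi\bullet\phi$ to $\phi$.

We organize these cubes by walks.
Let $\Gamma$ be a finite tree whose edges have nonnegative lengths.
A \textbf{turn} of a walk $v_0,\dots,v_n$ is an index $0<k<n$ with $v_{k-1}=v_{k+1}$.
A \textbf{labelled walk} has labels $t_0,\dots,t_n\in I$, with $t_k=1$ unless $k$ is a turn.
If $t_k=0$, we \textbf{reduce} the walk by deleting $v_k$ and merging $v_{k-1},v_{k+1}$ into one vertex with label $\max(t_{k-1},t_{k+1})$.
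Reductions at nonadjacent zeros commute, and reductions at adjacent zeros give the same result.
Hence each labelled walk reduces to a unique one without zero labels.

The labellings of a given walk form a cube.
Let $\E(x,y)$ be the union of these cubes over all walks from $x$ to $y$, modulo reduction.
Let $\E_r(x,y)$ be the subcomplex given by walks of length at most $r$.
Concatenation makes $\E$ a topological category, and carries $\E_r\times\E_s$ into $\E_{r+s}$.

\begin{lemma}
\label{lem:E}
The space $\E_r(x,y)$ is contractible if $r$ is at least the distance from $x$ to $y$, and is empty otherwise.
\end{lemma}
\begin{proof}
By uniqueness of reduced forms, the space is built by attaching one cube for each walk, in order of the number of steps, along the union of the faces $\{t_k=0\}$.
Exactly one walk from $x$ to $y$ has no turns; it is a shortest walk, and it contributes a point.
Every other cube deformation retracts onto the faces along which it is attached.
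\end{proof}

Suppose that each vertex $x$ of $\Gamma$ is assigned an object $a_x$, and each edge of length $\e$ a coherent $\e$-interleaving of its ends.
Cut a labelled walk at all indices that are not turns.
Each piece runs back and forth along one edge, so we can evaluate the corresponding cube $\gamma_n^i$ on its labels and multiply the results.
By (C1), further cuts at labels $1$ do not change the product, and by (C2) neither does reduction.
We obtain continuous maps
\begin{equation}
\label{eq:ev}
\mathrm{ev}:\E_r(x,y)\to\CC_r(a_x,a_y)
\end{equation}
that preserve units, products and shifts.

We will construct families satisfying (C1) and (C2) one cube at a time.
The relations prescribe a new cube on each facet in terms of cubes of lower dimension.
If those cubes satisfy the relations, the prescriptions agree where two facets meet.
Indeed, each of them equals the value obtained by reducing the labelled walk, cutting it at all labels $1$, and multiplying the values of the pieces.

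\begin{theorem}
\label{thm:metric}
If $a,b$ are coherently $\e$-interleaved and $b,c$ are coherently $\zeta$-interleaved, then $a,c$ are coherently $(\e+\zeta)$-interleaved.
The function $\dc_\CC$ is an extended pseudometric, and
\[
d_{\h\CC}\leq\dc_\CC\leq d_\CC.
\]
In particular, $\dc_\CC=d_\CC$ when the morphism spaces are discrete.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the path with two edges of lengths $\e$ and $\zeta$, and call its ends $x_0,x_1$.
By Lemma~\ref{lem:E}, each space $\E_{n(\e+\zeta)}(x_i,x_{i+n})$ is contractible.
We can therefore choose maps from $I^{n-1}$ to these spaces satisfying (C1) and (C2), by extending the prescribed boundary values inductively.
Applying \eqref{eq:ev} gives a coherent $(\e+\zeta)$-interleaving of $a$ and $c$.

A weak $\e$-interleaving in $\CC$ gives a coherent one in which each cube is constant at a shift of $\phi$, $\psi$ or a unit.
Hence $\dc_\CC\leq d_\CC$, and so $\dc_\CC(a,a)=0$.
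Symmetry is clear.
Finally, the cubes with $n\leq2$ of a coherent $\e$-interleaving give a weak $\e$-interleaving in $\h\CC$.
\end{proof}

\subsection{From the homotopy category to coherent interleavings}

Now let $\Gamma$ be a single edge of length $1$ with vertices $0$ and $1$.
Let $\W\subset\E$ consist of the labelled walks in which no two consecutive labels are both less than $1$.
This condition is preserved by reduction and concatenation, so $\W$ is a subcategory.
Put $\W_N=\W\cap\E_N$.

When a walk in $\W$ is cut at all labels $1$, each piece has at most two steps.
To evaluate it we need only the cubes $\gamma_1^i$ and $\gamma_2^i$.
Thus a weak $\e$-interleaving of $a_0,a_1$ in $\h\CC$, together with a choice of representatives and of two paths, gives continuous maps
\begin{equation}
\label{eq:evW}
\mathrm{ev}:\W_N(i,j)\to\CC_{N\e}(a_i,a_j)
\end{equation}
that preserve units, products and shifts.
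Our task is to find a full system of cubes inside $\W$ that uses short walks.

The first lemma ignores lengths.
It is a form of the classical fact that a homotopy equivalence can be made coherent \cite{Vogt,BV}.

\begin{lemma}
\label{lem:vogt}
There are maps $\beta_n^i:I^{n-1}\to\W(i,i+n)$ satisfying \textup{(C1)} and \textup{(C2)}.
\end{lemma}
\begin{proof}
Let $g\in\W(1,0)$ be the one-step walk, and set $\beta_1^1=g$.
Composition with $g$ is a homotopy equivalence $\W(i,1)\to\W(i,0)$, because the other one-step walk is inverse to $g$ in $\h\W$.

Suppose that $\beta_n^n$ and all $\beta_k^j$ with $k<n$ have been chosen, and let $i\equiv n+1$.
We construct
\[
\beta_n^i:I^{n-1}\to\W(i,1)\quad\text{and}\quad\beta_{n+1}^i:I^n\to\W(i,0)
\]
together.
The earlier choices prescribe $\beta_n^i$ on $\partial I^{n-1}$.
They also prescribe $\beta_{n+1}^i$ on the union $L$ of all facets of $I^n$ other than $\{t_n=1\}$.
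On that last facet, (C1) requires $\beta_{n+1}^i=g\bullet\beta_n^i$.

The set $L$ is an $(n-1)$-disc, and on its boundary the prescribed map is $g\bullet\beta_n^i|_{\partial I^{n-1}}$.
Since composition with $g$ is a weak equivalence, $\beta_n^i$ extends over $I^{n-1}$ in such a way that $g\bullet\beta_n^i$ is homotopic, relative to the boundary, to the map on $L$.
Such a homotopy fills $I^n$ and defines $\beta_{n+1}^i=\beta_{n+1}^{n+1}$.
\end{proof}

The second lemma is the source of the constant $3$.

\begin{lemma}
\label{lem:connectivity}
For $n\geq1$, the pair $\big(\W(i,j),\W_{3n-1}(i,j)\big)$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
Let $N\geq3$.
If $N\not\equiv j-i$ modulo $2$, then $\W_N(i,j)=\W_{N-1}(i,j)$.
Otherwise there is one walk with $N$ steps.
In the coordinates $s_k=1-t_k$, its admissible labellings form the space
\[
Q_N=\{s\in I^{N-1}: s_ks_{k+1}=0\text{ for all }k\}.
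\]
It is attached to $\W_{N-1}(i,j)$ along $Q_N'=\{s\in Q_N:\max_k s_k=1\}$, and it is the cone on $Q_N'$.

Let $\Ind_p$ be the simplicial complex of subsets of $\{1,\dots,p\}$ with no two consecutive elements.
The map $s\mapsto s/\sum_k s_k$ identifies $Q_N'$ with $\Ind_{N-1}$.
The homotopy type of this complex was found by Kozlov~\cite{Kozlov}, and we recall the argument.
For $p\geq3$, the link of the vertex $3$ is a cone with apex $1$.
Deleting the vertex $3$ therefore preserves the homotopy type, and leaves the join $\Ind_2*\Ind_{p-3}$.
Since $\Ind_0=\emptyset$, $\Ind_1$ is a point and $\Ind_2=S^0$, the space $Q'_N$ is either contractible or homotopy equivalent to $S^{\lfloor N/3\rfloor-1}$.

Up to homotopy, then, $\W_N(i,j)$ is obtained from $\W_{N-1}(i,j)$ by attaching at most one cell, of dimension $\lfloor N/3\rfloor$.
For $N\geq3n$ this dimension is at least $n$.
\end{proof}

\begin{theorem}
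\label{thm:rectify}
Objects that are weakly $\e$-interleaved in $\h\CC$ are coherently $3\e$-interleaved in $\CC$.
Hence $\dc_\CC\leq3\,d_{\h\CC}$.
\end{theorem}
\begin{proof}
We deform the cubes of Lemma~\ref{lem:vogt}.
By induction on $n$, we construct maps
\[
H_n^i:I^{n-1}\times I\to\W(i,i+n)
\]
such that $H_n^i(-,0)=\beta_n^i$, the maps $H_n^i(-,s)$ satisfy (C1) and (C2) for each $s$, and $H_n^i(-,1)$ takes values in $\W_{3n-1}$.

The first two conditions prescribe $H_n^i$ on the $(n-1)$-disc
\[
(I^{n-1}\times\{0\})\cup(\partial I^{n-1}\times I).
\]
The boundary $\partial I^{n-1}\times\{1\}$ of this disc is sent into $\W_{3n-1}$.
This is clear on the facets governed by (C2).
On those governed by (C1), it follows from $(3k-1)+(3(n-k)-1)\leq3n-1$.
By Lemma~\ref{lem:connectivity}, the disc is homotopic relative to its boundary to a disc in $\W_{3n-1}$.
That homotopy supplies the required extension $H_n^i$.

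Now regard $H_n^i(-,1)$ as a map into $\W_{3n}(i,i+n)$ and apply \eqref{eq:evW}.
The resulting maps $I^{n-1}\to\CC_{3n\e}(a_i,a_{i+n})$ form a coherent $3\e$-interleaving.
\end{proof}

%---------------------------------------------------------------
\section{Examples}
\label{sec:examples}

We first show that the homotopy interleaving distance is a coherent interleaving distance.
We then construct diagrams of modules for which the factor $3$ is necessary, and convert them into diagrams of spaces.

\subsection{Interleavings on persistent spaces}
\label{ssec:spaces}

Let $\PP$ be a poset with a \textbf{strict flow}: monotone maps $\Omega_r:\PP\to\PP$, increasing in $r$, with $\Omega_0=1$ and $\Omega_r\Omega_s=\Omega_{r+s}$.
On $\R^n$ we use $\Omega_rp=p+(r,\dots,r)$ unless stated otherwise.
Let $\PP_\e$ be the set $\PP\times\{0,1\}$ with the preorder
\[
(p,i)\leq(q,j)\iff\Omega_{|i-j|\e}\,p\leq q.
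\]
We call its two copies of $\PP$ its \textbf{sides}.
An $\e$-interleaving of functors $X,Y$ on $\PP$, for the flow $X\mapsto X\Omega_r$, is the same as a functor on $\PP_\e$ with sides $X$ and $Y$.

Let $\MM$ be a cofibrantly generated model category, and give diagram categories the projective model structure.

\begin{definition}[\cite{BL,LS}]
Diagrams $X,Y\in\MM^\PP$ are \textbf{$\e$-homotopy interleaved} if they are weakly equivalent to the sides of a functor $\PP_\e\to\MM$.
The infimum of such $\e$ is $d_{HI}(X,Y)$.
The interleaving distance of $\Ho(\MM^\PP)$ is $d_{IHC}$.
\end{definition}

Both notions of interleaving also make sense for $\PP=\Z$ and integer $\e$.
A representable functor on $\PP_\e$ restricts to a representable functor on each side, and restriction preserves colimits.
Consequently, \emph{the sides of a cofibrant diagram on $\PP_\e$ are cofibrant}.

The category $\Top^\PP$ is a topological category with a flow, and all its objects are fibrant.
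For cofibrant $X$, the morphisms $X\to Y\Omega_r$ in $\Ho(\Top^\PP)$ are the path components of the mapping space.
So cofibrant diagrams are $\e$-interleaved in $\Ho(\Top^\PP)$ exactly when they are weakly $\e$-interleaved in $\h(\Top^\PP)$.

The next theorem adapts to Definition~\ref{def:coherent} the description of homotopy interleavings by coherent diagrams in \cite[Section~7]{BL}.

\begin{theorem}
\label{thm:HI}
Cofibrant diagrams $X_0,X_1\in\Top^\PP$ are coherently $\e$-interleaved if and only if they are $\e$-homotopy interleaved.
\end{theorem}
\begin{proof}
Suppose that they are coherently $\e$-interleaved.
Let $\widetilde\PP$ be the topological category with objects $\PP\times\{0,1\}$ and morphism spaces
\[
\widetilde\PP\big((p,i),(q,j)\big)=\bigcup_{n\,:\,\Omega_{n\e}p\leq q}\E_n(i,j),
\]
where $\E$ is formed from one edge of length $1$.
By Lemma~\ref{lem:E}, the projection $\widetilde\PP\to\PP_\e$ is a homotopy equivalence on each morphism space.
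By evaluation, a point of $\E_n(i,j)$ gives a map $X_i(p)\to X_j(\Omega_{n\e}p)\to X_j(q)$.
This defines a continuous functor $Z:\widetilde\PP\to\Top$.
On the two copies of $\PP$ formed by walks with no steps, it restricts to $X_0$ and $X_1$.

We rectify $Z$ by the bar construction, as in \cite[Appendix~B]{Segal}.
There are weak equivalences
\[
Z(z)\longleftarrow B\big(\widetilde\PP(-,z),\widetilde\PP,Z\big)\longrightarrow B\big(\PP_\e(-,z),\widetilde\PP,Z\big),
\]
natural in $z\in\widetilde\PP$.
The first is the usual augmentation, and the second is the fat realization of a levelwise homotopy equivalence.
The last term is a functor on $\PP_\e$, so $X_0,X_1$ are $\e$-homotopy interleaved.

Conversely, take a functor on $\PP_\e$ with sides $X_i'\simeq X_i$, and replace it by a cofibrant one.
Then $X_i$ and $X_i'$ are cofibrant and fibrant, hence homotopy equivalent.
By Theorem~\ref{thm:rectify} they are coherently $0$-interleaved.
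The $\e$-interleaving of $X_0',X_1'$ is coherent with constant cubes, and Theorem~\ref{thm:metric} composes the three.
\end{proof}

\begin{corollary}
\label{cor:three}
If $X,Y\in\Top^\PP$ are $\e$-interleaved in $\Ho(\Top^\PP)$, then they are $3\e$-homotopy interleaved.
Hence $d_{IHC}\leq d_{HI}\leq3\,d_{IHC}$.
\end{corollary}
\begin{proof}
Take cofibrant replacements, and apply Theorems~\ref{thm:rectify} and~\ref{thm:HI}.
\end{proof}

\subsection{Interleavings on differential graded modules}
\label{ssec:dg}

Fix an integer $m\geq1$.
Let $\F$ be the algebraic closure of $\F_2$, so that no signs occur.
Let $A$ be the algebra of $2\times2$ matrices over $\F[\tau,w]$.
We grade it by $\Z/2$, with the diagonal even and the antidiagonal odd.
The odd matrices
\[
\theta=\begin{pmatrix}0&w+\tau^{2m}\\1&0\end{pmatrix},\qquad
h=\begin{pmatrix}0&1\\0&0\end{pmatrix}
\]
satisfy $\theta^2=w+\tau^{2m}$ and $\theta h+h\theta=1$.
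Since $\theta^2$ is central, the derivation $\partial a=w(\theta a+a\theta)$ has square zero.
With this differential, $A$ is the endomorphism algebra of a matrix factorization of $w^2(w+\tau^{2m})$, in the sense of Eisenbud~\cite{Eisenbud}.
We have
\begin{equation}
\label{eq:homotopy}
\partial\theta=0,\qquad \partial h=w=\theta^2+\tau^{2m}.
\end{equation}

For the rest of Section~\ref{sec:examples}, let $\MM$ be the category of $\Z/2$-graded right dg $A$-modules, or equivalently of dg modules over the $2$-periodic algebra associated with $A$.
It has the usual combinatorial model structure, in which weak equivalences are quasi-isomorphisms and fibrations are surjections.
Write $\Pi$ for the change of parity, and define $X,Y\in\MM^\Z$ by
\[
X=(\cdots\xrightarrow{\tau}A\xrightarrow{\tau}A\xrightarrow{\tau}\cdots),\qquad Y=\Pi X.
\]
We will turn a homotopy interleaving of $X$ and $Y$ into a factorization of the following kind.

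\begin{lemma}
\label{lem:cubic}
Let $f=w^2(w+\tau^{2m})+\tau^{2j}t^2$, where $j\geq0$ is an integer.
Suppose that $D_+,D_-$ are $2\times2$ matrices over $\F[[\tau,w,t]]$ with $D_-D_+=f\cdot1$ and $D_+\equiv w\cdot1$ modulo $t$.
Then $j\geq3m$.
\end{lemma}
\begin{proof}
The ring is a unique factorization domain, and $\det D_+$ divides $f^2$.
If $f$ were irreducible, then $\det D_+$ would be a unit times a power of $f$.
Setting $\tau=t=0$ would make $w^2$ a unit times a power of $w^3$, which is impossible.

So $f$ is reducible.
It is a distinguished cubic in $w$, so by Weierstrass preparation it has a root $\rho\in\F[[\tau,t]]$:
\[
\rho^2(\rho+\tau^{2m})=\tau^{2j}t^2.
\]
Hence $\rho=v\tau^at^b$ with $v$ a unit.
Suppose that $a<2m$.
Then $\rho+\tau^{2m}=\tau^a(vt^b+\tau^{2m-a})$.
The second factor divides $\tau^{2j}t^2$ and is divisible by neither $\tau$ nor $t$, so it is a unit.
This forces $b=0$.
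But then $t$ does not divide $\rho^2(\rho+\tau^{2m})$, a contradiction.
Therefore $a\geq2m$, and $\tau^{6m}$ divides $\tau^{2j}t^2$.
\end{proof}

\begin{theorem}
\label{thm:dg}
The diagrams $X,Y$ are $m$-interleaved in $\Ho(\MM^\Z)$.
If they are $\ell$-homotopy interleaved for an integer $\ell\geq0$, then $\ell\geq3m-1$.
\end{theorem}
\begin{proof}
Left multiplication by $\theta$ gives natural maps $X_n\to Y_{n+m}$ and $Y_n\to X_{n+m}$.
By \eqref{eq:homotopy}, left multiplication by $h$ is a natural chain homotopy from either composite to the structure map $\tau^{2m}$.
This proves the first claim.

For the second, take a functor $\Z_\ell\to\MM$ with sides $X'\simeq X$ and $Y'\simeq Y$.

\medskip
\emph{Step 1: choosing models.}
We may assume that the functor is cofibrant.
Then $X',Y'$ are cofibrant, so there are weak equivalences $X'\to X$ and $Y'\to Y$.
We may also assume that these are surjective.
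To arrange this, choose a surjection $X''\to X$ with $X''$ cofibrant and acyclic, add to our functor the left Kan extension of $X''$ from the first side, and do the same for $Y$.
The added summands are cofibrant and acyclic.

The structure maps of $X'$ and $Y'$ are injective.
Indeed, after forgetting differentials, a cofibrant diagram is a retract of a sum of free diagrams.
The structure maps of $X$ and $Y$ are injective as well.

\medskip
\emph{Step 2: removing the parameter.}
For $V\in\MM^\Z$ with structure maps $s:V_n\to V_{n+1}$, put
\[
\overline V=\operatorname{coker}\Big(s+\tau:\bigoplus_nV_n\to\bigoplus_nV_n\Big).
\]
If $s$ is injective, then so is $s+\tau$, as one sees from the highest nonzero component of an element.
By the five lemma, we obtain surjective quasi-isomorphisms $\overline{X'}\to\overline X$ and $\overline{Y'}\to\overline Y$.
The interleaving induces maps $\phi:\overline{X'}\to\overline{Y'}$ and $\psi:\overline{Y'}\to\overline{X'}$.
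Both composites equal $s^{2\ell}=\tau^{2\ell}$.

We have $\overline X=A[z^{\pm1}]/(\tau(z+1))$.
This module contains $A$ as the constants, with retraction $z\mapsto1$, and $\tau\overline X\subset A$.
Let $M\subset\overline{X'}$ be the preimage of $A$.
Then $\tau\overline{X'}\subset M$, and $M\to A$ is a surjection with acyclic kernel.
Define $N\subset\overline{Y'}$ in the same way, as the preimage of $\Pi A$.

The module $L=M\oplus\Pi N$ has a quasi-isomorphism to $A\oplus A$.
The maps $\tau\phi:M\to N$ and $\tau\psi:N\to M$ together define an odd $A$-linear endomorphism $\delta$ of $L$.
It commutes with $\partial$ and satisfies
\[
\delta^2=\kappa,\qquad\text{where }\kappa=\tau^{2\ell+2}.
\]

\medskip
\emph{Step 3: transferring $\delta$ to $A\oplus A$.}
This is an inductive homotopy transfer of the usual kind.
Let $B$ be the dg algebra of $2\times2$ matrices over $A$, with parity and differential taken entrywise.
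Regard $L^2$ as a right $B$-module of row vectors.
Choose an even cycle $x_0\in L^2$ whose entries represent the two generators of $A\oplus A$.
Then $b\mapsto x_0b$ is a quasi-isomorphism $B\to L^2$.

We seek an even series $x=x_0+tx_1+\cdots$ over $L^2$ and an odd series $\Phi=t\Phi_1+\cdots$ over $B$ for which both
\[
P=\partial\Phi+\Phi^2+\kappa t^2\qquad\text{and}\qquad R=\partial x+t\delta x+x\Phi
\]
vanish.
For any $x$ and $\Phi$, direct expansion gives
\[
\partial P=P\Phi+\Phi P,\qquad(\partial+t\delta)R=R\Phi+xP.
\]
Start with $x=x_0$ and $\Phi=0$, so that $P$ and $R$ vanish modulo $t$.
If they vanish modulo $t^n$, their coefficients of $t^n$ satisfy $\partial P_n=0$ and $\partial R_n=x_0P_n$.
Thus $(P_n,R_n)$ is a cycle in the mapping cone of $B\to L^2$, which is acyclic.
So there are an odd $\Phi_n$ and an even $x_n$ with
\[
\partial\Phi_n=P_n,\qquad\partial x_n+x_0\Phi_n=R_n.
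\]
Adding $t^n\Phi_n$ to $\Phi$ and $t^nx_n$ to $x$ makes $P$ and $R$ vanish modulo $t^{n+1}$.
This completes the induction.

\medskip
\emph{Step 4: the factorization.}
Put $D=\operatorname{diag}(w\theta,w\theta)+\Phi$.
Since $P=0$,
\[
D^2=w^2\theta^2+\partial\Phi+\Phi^2=w^2(w+\tau^{2m})+\tau^{2\ell+2}t^2.
\]
View $D$ as a $4\times4$ matrix over $\F[[\tau,w,t]]$, acting on two copies of a free module with basis $e_0,e_1$.
Because $D$ is odd, it exchanges the span of the two vectors $e_0$ with the span of the two vectors $e_1$.
Let $D_+$ be the block defined on the first span, and $D_-$ the other block.
Since $\theta e_0=e_1$, we have $D_+\equiv w\cdot1$ modulo $t$.
Lemma~\ref{lem:cubic} gives $\ell+1\geq3m$.
\end{proof}

\subsection{From modules to spaces}

We now encode $X$ and $Y$ in persistent spaces, in such a way that a homotopy interleaving of the spaces can be decoded into one of $X$ and $Y$.
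The decoding will use homology with local coefficients.

This subsection uses quasi-categories \cite{HTT}.
Let $\MM_\infty$ and $\Spc$ be the $\infty$-categories of $\MM$ and of spaces.
The former is stable, cocomplete, and tensored over the derived $\infty$-category of $\F$.
For a combinatorial model category and a small indexing category, the $\infty$-category of strict diagrams is equivalent to the functor $\infty$-category \cite[Proposition~1.3.4.25]{HA}.
This applies to $\MM$, and to $\Top$ by way of simplicial sets.
In particular, two diagrams on $\Z$ are $\ell$-homotopy interleaved exactly when they are equivalent to the sides of a functor from $\Z_\ell$ to $\MM_\infty$ or $\Spc$.

The first lemma is a version of the known fact that every $\infty$-category is a localization of a poset \cite{BK,Kerodon}.
We include a proof because we need finiteness properties of the poset.

\begin{lemma}
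\label{lem:poset}
Let $K$ be a countable quasi-category.
There are a countable poset $J$, in which each set $\{a:a\leq b\}$ is finite, and a functor $\pi:J\to K$ such that $\pi_!(F\pi)\simeq F$ for every $F:K\to\MM_\infty$.
Here $\pi_!$ denotes left Kan extension.
\end{lemma}
\begin{proof}
For any simplicial set $K$, let $J(K)$ consist of the pairs $(S,x)$, where $S\subset\mathbb{N}$ is finite and nonempty and $x:\Delta^S\to K$.
Order these pairs by restriction.
The map $\pi$ sends a chain $(S_0,x_0)\leq\dots\leq(S_n,x_n)$ to the composite of $x_n$ with $i\mapsto\max S_i$.
The countability and finiteness claims are clear.
It suffices to show that $\pi^*:\Fun(K,\MM_\infty)\to\Fun(J(K),\MM_\infty)$ is fully faithful.

The set of $n$-simplices of the nerve of $J(K)$ is $\coprod_{S_0\subseteq\dots\subseteq S_n}\mathrm{Hom}(\Delta^{S_n},K)$.
So this nerve preserves colimits and monomorphisms in $K$.
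Fully faithful functors are closed under homotopy limits, and induction over skeleta therefore reduces us to $K=\Delta^n$.

In that case $\pi_!(F\pi)(j)$ is the colimit of $F\pi$ over $\pi^{-1}[0,j]$.
By the cofinality criterion \cite[Theorem~4.1.3.1]{HTT}, its map to $F(j)$ is an equivalence if $\pi^{-1}[i,j]$ is weakly contractible for all $i\leq j$.
This poset is nonempty.
The inclusion of any finite subposet is null-homotopic by means of
\[
(S,x)\leq(S\cup\{N\},x')\geq(\{N\},j),
\]
where $N$ is sufficiently large and $x'$ extends $x$ by $x'(N)=j$.
\end{proof}

An interleaving of spaces may identify their fundamental groups by an arbitrary isomorphism.
For this reason the next lemma allows for automorphisms.
If $T$ is a $G$-space and $\alpha\in\mathrm{Aut}(G)$, we write $\alpha^*T$ for $T$ with the action twisted by $\alpha$.

\begin{lemma}
\label{lem:group}
Let $J$ be as in Lemma~\ref{lem:poset}, and let $F':J\to\MM_\infty$.
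There are a group $G$, a diagram $O$ of $G$-sets indexed by $J$, and a colimit-preserving functor $\Theta:\Fun(BG,\Spc)\to\MM_\infty$ such that
\[
\Theta\alpha^*O\simeq F'\qquad\text{for every }\alpha\in\mathrm{Aut}(G).
\]
\end{lemma}
\begin{proof}
Choose odd primes $p_a,q_a$ for $a\in J$, all distinct.
Let $G_a=\Z/p_a*\Z/q_a$, with generators $g,g'$, and let $H_a=\langle g\rangle$.
Both factors have order invertible in $\F$.
By Mayer--Vietoris, $H_*(G_a;E)$ is therefore computed, for any $\F G_a$-module $E$, by the complex
\[
E\longrightarrow E/(g-1)E\ \oplus\ E/(g'-1)E
\]
in degrees $1$ and $0$.
In particular, $G_a$ has the $\F$-homology of a point, as does $H_a$.

Let $\zeta,\zeta'\in\F$ have orders $p_a,q_a$, and let $G_a$ act on $E_a=\F^2$ by
\[
g=\begin{pmatrix}1&0\\0&\zeta\end{pmatrix},\qquad g'=\begin{pmatrix}1&1\\0&\zeta'\end{pmatrix}.
\]
The images of $g-1$ and $g'-1$ are distinct lines, so $H_*(G_a;E_a)=0$.
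Let $V_a$ be the complex $\F\to E_a$, in degrees $0$ and $-1$, whose differential is the inclusion of the first coordinate.
The projection $V_a\to\F$ induces
\begin{equation}
\label{eq:switch}
H_*(G_a;V_a)\cong\F,\qquad\text{whereas}\qquad H_*(H_a;V_a)=0,
\end{equation}
because $\F\to E_a/(g-1)E_a$ is an isomorphism.

Using direct sums to denote finitely supported products of groups, put
\[
G=\bigoplus_{a\in J}G_a,\qquad
G^b=\bigoplus_{a\leq b}G_a\oplus\bigoplus_{a\not\leq b}H_a,\qquad
O(b)=G/G^b,\qquad
V^b=\bigotimes_{a\leq b}V_a.
\]
Then $O(b)$ is covariant in $b$, and the projections $V_a\to\F$ make $V^b$ contravariant in $b$.
Define $\Theta$ by the coend
\[
\Theta(T)=\int^{a\in J}\big(C_*(T;\F)\otimes V^a\big)_{hG}\otimes F'(a),
\]
where $hG$ denotes homotopy orbits.
This functor preserves colimits.

Let $\alpha\in\mathrm{Aut}(G)$.
An element of finite order in a free product is conjugate into a factor.
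Hence $G_a$ is the subgroup generated by the elements of $G$ of order $p_a$ or $q_a$, and $\alpha$ preserves it.
For the same reason, $\alpha^{-1}(H_a)$ is conjugate to $H_a$ in $G_a$.
By Shapiro's lemma, the complex $\big(C_*(\alpha^*O(b);\F)\otimes V^a\big)_{hG}$ has homology $H_*(\alpha^{-1}(G^b);V^a)$.

We compute this by the K\"unneth formula and \eqref{eq:switch}.
If $a\not\leq b$, the factor indexed by $a$ is zero.
If $a\leq b$, every factor is $\F$ in degree $0$, and the natural augmentation to $\F$ is an isomorphism.
A diagram of complexes with homology concentrated in degree $0$ is determined by that homology.
So, as a functor of $(a,b)$, our complex is the linearized morphism set $\F[J(a,b)]$.
The co-Yoneda lemma now gives $\Theta\alpha^*O\simeq F'$.
\end{proof}

\begin{theorem}
\label{thm:sharp}
For all integers $m,n\geq1$, there are diagrams in $\Top^{\R^n}$ that are $m$-interleaved in $\Ho(\Top^{\R^n})$ but are not $(3m-2)$-homotopy interleaved.
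For these diagrams, $d_{IHC}\leq m$ and $d_{HI}\geq3m-2$.
\end{theorem}
\begin{proof}
Regard the diagrams $X,Y$ of Theorem~\ref{thm:dg} as functors $\Z\to\MM_\infty$.
Their $m$-interleaving in the homotopy category is witnessed by two maps from $\Z\times\Delta^1$ and two maps from $\Z\times\Delta^2$.
These have countable images.
By repeatedly adjoining fillers of inner horns, we find a countable quasi-category $K\subset\MM_\infty$ containing all of them.
For every functor $U:K\to\Spc$, the diagrams $UX$ and $UY$ are then $m$-interleaved in the homotopy category.

Let $F:K\to\MM_\infty$ be the inclusion.
Take $\pi:J\to K$ from Lemma~\ref{lem:poset}, and apply Lemma~\ref{lem:group} to $F'=F\pi$.
Since $\Theta\alpha^*$ preserves colimits,
\[
\Theta\alpha^*(\pi_!O)\simeq\pi_!(\Theta\alpha^*O)\simeq\pi_!(F\pi)\simeq F
\]
for every $\alpha\in\mathrm{Aut}(G)$.
Define a diagram of simply connected $G$-spaces on $K$, and a reduced version of $\Theta$, by
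\[
\widetilde U=S^2\wedge(\pi_!O)_+,\qquad
\Theta'(T)=\Sigma^{-2}\operatorname{fib}\big(\Theta(T)\to\Theta(*)\big).
\]
The definition of $\Theta'$ does not use a base point.
When $T$ has one, the fibre is also the cofibre of $\Theta(*)\to\Theta(T)$.
As $\Theta$ preserves colimits, it follows that
\begin{equation}
\label{eq:decode}
\Theta'\alpha^*\widetilde U\simeq\Theta\alpha^*(\pi_!O)\simeq F.
\end{equation}
Finally, put $U=\widetilde U_{hG}$.
The natural map $U\to BG$ has simply connected fibres, so it is the $1$-truncation of $U$.

Suppose that $Z:\Z_\ell\to\Spc$ has sides equivalent to $UX$ and $UY$.
Its $1$-truncation sends each arrow within a side to an equivalence.
By the two-out-of-six property, it sends every arrow to an equivalence.
The preorder $\Z_\ell$ is directed, hence weakly contractible, so the $1$-truncation is equivalent to the constant diagram $BG$.
Thus $Z$ lifts to a diagram
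\[
\widetilde Z:\Z_\ell\to\Spc_{/BG}\simeq\Fun(BG,\Spc).
\]

On the first side we now have two maps $UX\to BG$, and both are $1$-truncations.
They differ by an automorphism of the constant diagram $BG$ on the weakly contractible poset $\Z$.
Up to homotopy, such an automorphism is induced by an automorphism of $G$.
The same holds on the second side.
So the sides of $\widetilde Z$ are $\alpha_0^*\widetilde UX$ and $\alpha_1^*\widetilde UY$ for some $\alpha_0,\alpha_1\in\mathrm{Aut}(G)$.
By \eqref{eq:decode}, the diagram $\Theta'\widetilde Z$ has sides $X$ and $Y$.
Theorem~\ref{thm:dg} gives $\ell\geq3m-1$.

Choose models of $UX,UY$ in $\Top^\Z$, and pull them back to $\R^n$ along $p\mapsto\lfloor p_1\rfloor$.
They remain $m$-interleaved in the homotopy category.
A $(3m-2)$-homotopy interleaving of the pullbacks would restrict, on the integer points of the diagonal, to one of $UX$ and $UY$.
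We have just shown that none exists.
\end{proof}

%---------------------------------------------------------------
\section{Stability Theorems}
\label{sec:stability}

With both bounds established, we turn to functors.
We prove the general theorem first, and then apply our results to persistent homotopy theory.

\subsection{Stability of functors that are equivariant up to homotopy}

\begin{theorem}
\label{thm:main}
Let $\CC$ and $\DD$ be topological categories with a flow, and let $a,b$ be objects of $\CC$.
\begin{enumerate}
\item[\textup{(i)}] If $\HH:\CC\to\DD$ is a continuous colax equivariant functor, then
\[
\dc_\DD(\HH a,\HH b)\leq\dc_\CC(a,b).
\]
\item[\textup{(ii)}] If $\HH:\h\CC\to\h\DD$ is a colax equivariant functor, then
\[
\dc_\DD(\HH a,\HH b)\leq3\,d_{\h\CC}(a,b)\leq3\,\dc_\CC(a,b).
\]
\item[\textup{(iii)}] For each $n\geq1$, there is a functor as in \textup{(ii)}, with $\CC$ an ordinary category and $\DD=\Top^{\R^n}$, that is not $c$-Lipschitz for the coherent distances for any $c<3$.
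\end{enumerate}
\end{theorem}
\begin{proof}
In (i), the maps \eqref{eq:H} are continuous and preserve (C1) and (C2).
They therefore send coherent $\e$-interleavings to coherent $\e$-interleavings.

In (ii), the maps \eqref{eq:H} send a weak $\e$-interleaving in $\h\CC$ to one in $\h\DD$.
Theorem~\ref{thm:rectify} then gives a coherent $3\e$-interleaving in $\DD$.
The second inequality is part of Theorem~\ref{thm:metric}.

For (iii), let $\CC=\h\DD$ with the discrete topology, and let $\HH$ be the identity.
Let $a,b$ be cofibrant models of the diagrams in Theorem~\ref{thm:sharp}.
Then $\dc_\CC(a,b)\leq m$, while $\dc_\DD(a,b)\geq3m-2$ by Theorem~\ref{thm:HI}.
Now let $m\to\infty$.
\end{proof}

For discrete morphism spaces, part (i) is the stability theorem of \cite[Section~4.1]{dSMS}.
In part (ii), $\HH$ need not lift to a functor $\CC\to\DD$.
Functoriality, naturality and the equivariance axioms are each required only up to homotopy, and no relation between those homotopies is assumed.

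\subsection{Stability in persistent homotopy theory}

By Corollary~\ref{cor:three}, every upper bound for $d_{IHC}$ is, after multiplication by $3$, an upper bound for $d_{HI}$.
This applies to the theorems of Oudot and Waas~\cite{OW} on function-Rips complexes indexed by $\R^n$, and answers their question for those theorems up to that factor.
It also gives a persistent Whitehead theorem for homotopy interleavings in any number of parameters.
We use the terminology of \cite{LS}.

\begin{corollary}
Let $X,Y\in\Top^{\R^n}$ be persistent CW-complexes of dimension $d$, and let $\delta\in\R^n$ be nonnegative.
Suppose that a morphism $X\to Y(-+\delta)$ in $\Ho(\Top^{\R^n})$ induces $\delta$-interleavings in all homotopy groups.
Then $X$ and $Y$ are homotopy interleaved with shift $12(d+1)\delta$.
\end{corollary}
\begin{proof}
Under these hypotheses, \cite[Theorem~B]{LS} gives an interleaving in the homotopy category with shift $4(d+1)\delta$.
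Apply Corollary~\ref{cor:three} to the flow $p\mapsto p+r\delta$.
\end{proof}

Lastly, we settle the constant for one parameter.
Let $\MM$ be any cofibrantly generated model category.
Diagrams $X,Y\in\MM^\R$ are \textbf{$\e$-homotopy commutative interleaved} if their images in $\Ho(\MM)^\R$ are $\e$-interleaved.
The corresponding distance is $d_{HC}$.
Theorem~A of \cite{LS} asserts that, for $\e>0$, such diagrams are $c\e$-homotopy interleaved for every $c>2$.
The method for the positive half of the corrected statement is theirs.

\begin{corollary}
\label{cor:HC}
For $\e>0$, diagrams in $\MM^\R$ that are $\e$-homotopy commutative interleaved are $3\e$-homotopy interleaved.
For $\MM=\Top$, this is false if $3$ is replaced by any $c<3$.
\end{corollary}
\begin{proof}
An interleaving in $\Ho(\Top^\R)$ induces one in $\Ho(\Top)^\R$.
The second claim therefore follows from Theorem~\ref{thm:sharp}, with $m$ chosen so that $cm\leq3m-2$.

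For the first claim we use two facts from \cite{LS}.
Every object of $\Ho(\MM)^\Z$ lifts to $\MM^\Z$, uniquely up to weak equivalence \cite[Lemma~3.4]{LS}.
Also, homotopy interleavings with possibly different shifts $(r,s)$ in the two directions can be composed, and the shifts add \cite[Proposition~2.3]{LS}.

Rescale so that $\e=1$, and lift the sequence $\cdots\to X(0)\to Y(1)\to X(2)\to\cdots$ to $C\in\MM^\Z$.
Let $e(r)$ and $o(r)$ be the largest even and odd integers not exceeding $r$.
By uniqueness of lifts, $Xe\simeq Ce$ and $Yo\simeq Co$.
The pairs $(X,Xe)$, $(Ce,Co)$ and $(Yo,Y)$ are interleaved by structure maps, with shifts $(2,0)$, $(1,1)$ and $(0,2)$ respectively.
These add up to $(3,3)$.
\end{proof}

%---------------------------------------------------------------
\section{Concluding Remarks}
\label{sec:conclusion}

\subsection{Summary theorem}

The comparisons of distances can be collected in one statement.

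\begin{theorem}
Each of the following holds for $c=3$ and fails for every $c<3$:
\begin{itemize}
\item $\dc_\CC\leq c\,d_{\h\CC}$ for all topological categories $\CC$ with a flow;
\item $d_{HI}\leq c\,d_{IHC}$ on $\Top^{\R^n}$, for any fixed $n\geq1$;
\item $d_{HI}\leq c\,d_{HC}$ on $\Top^{\R}$.
\end{itemize}
\end{theorem}
\begin{proof}
The upper bounds are Theorem~\ref{thm:rectify} and Corollaries~\ref{cor:three} and~\ref{cor:HC}.
The lower bounds follow from Theorems~\ref{thm:HI} and~\ref{thm:sharp}, together with $d_{HC}\leq d_{IHC}$.
\end{proof}

\subsection{Discussion}

To bound a coherent interleaving distance, it is enough to produce two maps and two homotopies.
All the higher homotopies then exist at three times the scale, whatever the flow.
The upper bound comes from the category $\W$, whose morphism spaces acquire one new dimension for every three steps of a walk.
The lower bound comes from a cubic that cannot be factored at a smaller scale.

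The spaces in Theorem~\ref{thm:sharp} have infinitely generated fundamental groups, and we have not determined the best constant for filtrations of finite complexes.
Particular constructions, such as those in \cite{OW}, may also admit coherent interleavings with no loss at all.
Theorem~\ref{thm:main}(iii) shows that a proof of this would have to use more than equivariance up to homotopy.

\end{document}
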